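\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ms}{M^{(3)}}
\newcommand{\TM}{\widetilde{M}}
\newcommand{\TW}{\widetilde{W}}
\newcommand{\R}{{\bf R}}
\newcommand{\CN}{{\cal N}}
\newcommand{\CA}{{\cal A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Causality of the spacetimes behind the topological
solutions of canonical quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The topological solutions of Ashtekar's constraints are supported on flat
$SL(2,{\bf C})$ connections. We determine, for every closed oriented
three-manifold $\Ms$, how much causality a spacetime $\R\times\Ms$ with such
a connection can have. Every flat connection, with every choice of the
translational holonomy, is carried by a non-degenerate flat spacetime which
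is causally continuous. At the next level of the causal hierarchy the answer
is rigid: a causally simple flat spacetime with at least two ends is
globally hyperbolic, so its holonomy is one of those classified by Barbot.
On $\R\times T^{3}$ the connections previously associated with degenerate or
acausal metrics therefore all admit causally continuous ones, and none of
them admits a causally simple one.
\end{abstract}

\section{Introduction}

A state of canonical quantum gravity acquires a physical meaning only when
one can say which spacetimes it describes. In Ashtekar's variables
\cite{ash} this question can be posed exactly for one family of states. With
zero cosmological constant the chiral action is the $SL(2,{\bf C})$ BF
action \cite{horo}
\begin{equation}
-iI=\int_{M}\Sigma^{i}\wedge F^{i},
\end{equation}
supplemented by the requirement that $\Sigma^{i}$ be built from a tetrad.
Gauge invariant wave functions supported on flat connections solve all the
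constraints \cite{blen}. These topological solutions are functions on the
moduli space $\CN$ of flat connections on the spatial manifold $\Ms$.

Ezawa \cite{ezawa} interpreted a point of $\CN$ as the Lorentz part of the
holonomy of a flat spacetime $M\approx\R\times\Ms$, and constructed such
spacetimes for $\Ms=T^{3}$. His metrics are regular only on a proper
subspace of $\CN$. Elsewhere they degenerate, contain timelike tori, or
violate strong causality. He left general topologies open. The construction
follows the pattern of (2+1)-dimensional gravity \cite{witt,mess}, where
Louko and Marolf \cite{louko} had found non-degenerate metrics for almost
every holonomy on $\R\times T^{2}$, at the price of giving up spacelike tori.

Two general results now bear on the problem, from opposite sides. Globally
hyperbolic flat spacetimes with compact Cauchy surfaces were classified by
Barbot \cite{barbot}, extending Mess \cite{mess}; see also \cite{bons}. Very
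few holonomies occur among them. On the other hand, since $\R\times\Ms$ is
open, Gromov's $h$-principle \cite{gromov,em} provides a non-degenerate flat
metric for any point of $\CN$, and it can provide a time function as well.
Between the existence of a time function and global hyperbolicity lie two
further conditions, causal continuity and causal simplicity. Neither is a
condition on jets, so the $h$-principle does not decide them. The
classification assumes a Cauchy surface and does not decide them either.

We will decide both, for arbitrary $\Ms$. Causal continuity puts no
restriction on the holonomy, while causal simplicity already forces global
hyperbolicity. This locates exactly the step of the causal hierarchy at
which points of $\CN$ begin to be excluded. To our knowledge neither
statement has appeared before.

The plan is as follows. In \S 2 we fix the framework and state the two
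theorems. They are proved in \S 3 and \S 4. In \S 5 we apply them to the
reduced phase space, to general topologies and to $\R\times T^{3}$, and \S 6
contains a summary. Three technical arguments are placed in the appendices.

\section{Flat connections and causality conditions}

\subsection{General framework}

Let $\Ms$ be closed, connected and oriented, and let $A$ be a flat
$SL(2,{\bf C})$ connection on it. The reality condition
\begin{equation}
A^{i}=-iP^{(-)i}_{\alpha\beta}\omega^{\alpha\beta}
=-\left(\tfrac12\epsilon^{ijk}\omega^{jk}+i\omega^{0i}\right)
\end{equation}
defines a real flat connection $\omega$ on the trivial bundle $V$ with fibre
$\R^{3,1}$. We write $D$ for its covariant exterior derivative,
$\ip{\cdot}{\cdot}$ for the Minkowski product of signature $(-+++)$, and
$w^{2}=\ip{w}{w}$.

A {\em tetrad for} $A$ is a $V$-valued one-form $e$ on $\R\times\Ms$ with
$De=0$. It has a cohomology class
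\begin{equation}
\tau=[e]\in H^{1}(\Ms;V).
\end{equation}
If $e$ is non-degenerate, $g=\ip{e}{e}$ is a flat time-oriented metric with
spin connection $\omega$. In a parallel frame on the universal covering we
have $e=dX$, and the developing map $X$ obeys
\begin{equation}
X(\gamma x)=\rho(\gamma)X(x),\qquad\gamma\in\pi_{1}(\Ms).
\end{equation}
The Lorentz part of the Poincar\'e holonomy $\rho$ is fixed by $A$ and its
translational part by $\tau$ \cite{ezawa}. Every time-oriented flat metric
on $\R\times\Ms$ has a holonomy of this form, because the manifold is
parallelizable.

\subsection{The causal hierarchy and the results}

We use the standard notation $\ll$, $\leq$, $I^{\pm}$, $J^{\pm}$
\cite{he,ming}. A spacetime is {\em causally continuous} \cite{hs} if it is
distinguishing and
\begin{equation}
q\in\overline{I^{+}(p)}\iff p\in\overline{I^{-}(q)}.\label{refl}
\end{equation}
It is {\em causally simple} if it has no closed causal curves and the
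relation $\leq$ is closed. It is {\em globally hyperbolic} if, in addition,
all the sets $J^{+}(p)\cap J^{-}(q)$ are compact. The upper part of the
hierarchy reads
\begin{gather*}
\text{globally hyperbolic}\Rightarrow\text{causally simple}
\Rightarrow\text{causally continuous}\\
\Rightarrow\text{a time function exists}\Rightarrow\text{strongly causal}.
\end{gather*}
In a strongly causal spacetime an inextendible causal curve eventually
leaves every compact set. We also use the limit curve theorem, and the fact
that the boundary of an open future set is an achronal Lipschitz
hypersurface \cite{he,ming}.

\begin{theorem}\label{flex}
For every flat $SL(2,{\bf C})$ connection $A$ on $\Ms$ and every
$\tau\in H^{1}(\Ms;V)$ there is a smooth non-degenerate tetrad for $A$ on
$\R\times\Ms$, of class $\tau$, whose metric is causally continuous.
\end{theorem}

\begin{theorem}\label{rigid}
Let $M$ be a connected, time-oriented, flat Lorentzian four-manifold with at
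least two ends, so that there is a proper continuous surjection
$f:M\to\R$. If $M$ is causally simple, then it is globally hyperbolic and
its Cauchy surfaces are compact.
\end{theorem}

Theorem \ref{rigid} applies in particular to $M=\R\times\Ms$. It assumes
neither a spacelike slice nor any kind of completeness or maximality.

\section{Causally continuous spacetimes}

The idea is that $\Ms$ need not be present as a spacelike slice at any one
time. We keep a neighbourhood of its two-skeleton at all times, and fill in
the tetrahedra one after another. Each hole closes and reopens at less than
the speed of light. That the birth and death of a ball need not spoil causal
continuity is familiar from work on topology change \cite{borde}. What has
to be shown here is that this is compatible with an exactly flat metric of
prescribed holonomy.

\subsection{Construction of the tetrad}

Let $\theta$ be a closed $V$-valued one-form on $\Ms$ representing $\tau$.
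We look for a tetrad
\begin{equation}
e=\theta+D\chi\label{ansatz}
\end{equation}
on $\Ms\times[0,T]$, where $\chi$ is a section of $V$. Write
$e_{t}=e(\partial_{t})=\partial_{t}\chi$, and let $e_{s}$ be the spatial
part of $e$. Call a linear map $T_{x}\Ms\to V_{x}$ {\em spacelike} if it is
injective with spacelike image. Wherever $e_{t}$ is future timelike and
$e_{s}$ is spacelike, $e$ is non-degenerate and $t$ is a time function with
spacelike levels.

Both $T\Ms$ and $V$ are trivial, so there is a field $\Phi^{0}$ of spacelike
maps on $\Ms$. Choose a smooth triangulation with two-skeleton $P$ and
tetrahedra $\Delta_{1},\dots,\Delta_{m}$. Near $\Delta_{i}$ choose a
parallel time-oriented orthonormal frame of $V$, and coordinates $\vec x$ in
which $\Delta_{i}$ is a Euclidean tetrahedron inside the unit ball with
barycentre $0$. The spacelike maps at a point form two connected components.
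We orient the coordinates so that $(0,d\vec x)$ lies in the same component
as $\Phi^{0}$. Put
\[
t_{i}=20i,\quad T=20(m+1),\quad I_{i}=[t_{i}-6,t_{i}+6],\quad
Z=\bigcup_{i}\Delta_{i}\times I_{i}.
\]

\begin{lemma}\label{tetrad}
There are a section $\chi$ and a field $\Phi$ of spacelike maps on
$\Ms\times[0,T]$ such that

{\rm i)} $e_{t}$ is everywhere future timelike;

{\rm ii)} $e=(dt,d\vec x)$ near each $\Delta_{i}\times I_{i}$;

{\rm iii)} $\Phi=e_{s}$ near $Z\cup(P\times[0,T])$.
\end{lemma}

\begin{proof}
By the Poincar\'e lemma there are sections $s_{i}$ of $V$ over $\Ms$ with
$\theta+Ds_{i}=(0,d\vec x)$ near $\Delta_{i}$. Choose future timelike
sections $n_{i}$ equal to $(1,\vec 0)$ near $\Delta_{i}$. For
$|t-t_{i}|\leq7$ set
\[
\chi=s_{i}+(t+c_{i})n_{i},
\]
and use the first and last of these formulas out to $t=0$ and $t=T$. Choose
the constants $c_{i}$ successively so large that
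$\chi(\cdot,t_{i+1}-7)-\chi(\cdot,t_{i}+7)$ is future timelike everywhere.
Interpolate linearly in the gaps and round off the corners by convolution in
$t$. The timelike cone is convex, so i) and ii) hold.

Since $\Delta_{i}$ is contractible, $\Phi^{0}$ is homotopic through
spacelike maps to a field equal to $(0,d\vec x)$ near $\Delta_{i}$. Running
these homotopies forwards and backwards in the gaps gives a field $\Phi$
equal to $e_{s}$ near $Z$. In Appendix A we extend this equality over
$P\times[0,T]$ by convex integration, preserving i) and ii).
\end{proof}

\subsection{The spacetime}

Let $\mu_{i}(\vec x)$ be the positively homogeneous function equal to $1$ on
$\partial\Delta_{i}$. It is the maximum of four linear functions, and
$|\vec x|\leq\mu_{i}(\vec x)$. By iii) there is $r\in(0,1)$ such that
$e_{s}$ is spacelike at all times on the part $\mu_{i}\geq r$ of every
$\Delta_{i}$. Define
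\begin{gather}
r_{i}(t)=\min\left\{r,\tfrac14\left(|t-t_{i}|-1\right)\right\},\nonumber\\
U=\left(\Ms\times(0,T)\right)\setminus\bigcup_{i}
\{(\vec x,t):\vec x\in\Delta_{i},\ \mu_{i}(\vec x)\leq r_{i}(t)\}.
\label{domain}
\end{gather}
The hole in $\Delta_{i}$ shrinks to a point at $t=t_{i}-1$ and reopens at
$t=t_{i}+1$. It changes its size only while $|t-t_{i}|\leq5$, when the
metric on $\Delta_{i}$ is the Minkowski metric.

On a neighbourhood of the compact closure $\overline U$ the tetrad is
non-degenerate, $\partial_{t}$ is timelike and the levels of $t$ are
spacelike. Each line $\{x\}\times\R$ meets $U$ in a non-empty open interval.
Hence $U$ is diffeomorphic to $\R\times\Ms$ by a map commuting with the
projections to $\Ms$. Such a map preserves $A$ and $\tau$.

The time function $t$ makes $U$ distinguishing, and we verify (\ref{refl})
in Appendix B. This proves Theorem \ref{flex}.

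\section{Causally simple spacetimes}

Throughout this section $M$ and $f$ are as in Theorem \ref{rigid}, and $M$
is causally simple.

\subsection{Reduction to the absence of a horizon}

Define the open future set
\begin{equation}
W=\{x\in M:\ f\text{ is bounded above on }J^{+}(x')
\text{ for some }x'\ll x\}.
\end{equation}
We will prove that
\begin{equation}
W=\emptyset\quad\text{or}\quad W=M.\label{claim}
\end{equation}

This implies the theorem, as follows. A time function attains its maximum on
the compact level $f^{-1}(0)$. If $q$ lies to the future of a maximum point,
the connected set $J^{+}(q)$ misses that level. After replacing $f$ by $-f$
if necessary, we have $W\neq\emptyset$, hence $W=M$. Then $f$ is bounded
above on the causal future of every compact set, and $f\to-\infty$ along
every future inextendible causal curve.

By time reversal, $f$ is either bounded above on the causal past of every
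compact set, or bounded below on each such past. The first alternative is
impossible, since $J^{-}(f^{-1}(0))$ contains all of $\{f\geq0\}$. In the
second, $f$ is bounded on each closed set $J^{+}(p)\cap J^{-}(q)$, so $M$ is
globally hyperbolic. Moreover every inextendible timelike curve meets
$f^{-1}(0)$. The flow of a timelike vector field then projects this compact
set onto any Cauchy surface, which is therefore compact.

To prove (\ref{claim}), suppose that $H=\partial W$ is not empty. It is an
achronal hypersurface with $I^{+}(H)\subset W$. By a {\em generator} we mean
a future inextendible null geodesic ray contained in $H$. The next lemma
isolates an argument of Beem and Kr\'olak \cite{bk}, in the form given in
\cite{hed}.

\begin{lemma}\label{naked}
If a future inextendible causal curve from $x$ lies in $J^{-}(q)$, then
$x\ll q$.
\end{lemma}

\begin{proof}
Otherwise any initial segment of the curve, followed by a causal curve to
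$q$, is an unbroken null geodesic. The curve is then a null geodesic passing
through $q$ beyond each of its points. This contradicts causality.
\end{proof}

\begin{lemma}\label{gen}
From each $x\in H$ there starts a generator along which $f\to+\infty$.
\end{lemma}

\begin{proof}
Since $x\notin W$, there are causal curves $c_{j}$ from points $x_{j}\to x$
to points where $f\geq j$. By the definition of $W$, no point of $W$ is a
limit of points of the $c_{j}$. A future inextendible limit curve $\eta$
from $x$ thus lies in $J^{+}(x)\setminus W\subset H$. It is achronal, so it
is a generator, and $f$ tends to $+\infty$ or $-\infty$ along it.

In the latter case the last crossings of the level $f=f(x)$ by the $c_{j}$
have a limit point $q\notin W$. Since $\leq$ is closed,
$\eta\subset J^{-}(q)$. Lemma \ref{naked} gives $x\ll q$, hence $q\in W$, a
contradiction.
\end{proof}

\subsection{The region below a light front}

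Fix such a generator $\eta_{0}$, starting from $x_{0}$, and a number
$a>f(x_{0})$. The compact sets $J^{+}(\eta_{0}(\lambda))\cap f^{-1}(a)$
decrease with $\lambda$. By Lemma \ref{naked} their intersection lies in
$I^{+}(x_{0})$, and therefore in $I^{+}(p)$ for some $p\gg x_{0}$ with
$f(p)<a$. Choose $p_{1}$ with $x_{0}\ll p_{1}\ll p$. Both $p_{1}$ and $p$
lie in $W$.

For $\lambda$ large, the point $x_{1}=\eta_{0}(\lambda)$ has $f(x_{1})>a$
and $J^{+}(x_{1})\cap f^{-1}(a)\subset I^{+}(p)$. Since $\leq$ is closed,
the same is true on a neighbourhood $B$ of $x_{1}$. By strong causality we
may take $B$ to be causally convex, isometric to a Minkowski diamond, and
disjoint from $J^{+}(p_{1})$. We then have
\begin{equation}
J^{+}(B)\setminus I^{+}(p)\subset\{f>a\}.\label{cap}
\end{equation}
The sets
\[
K=\partial J^{+}(p)\cap\{f\geq a\},\qquad
K_{1}=\partial J^{+}(p_{1})\cap\{f\geq a\}
\]
are compact, and $K_{1}$ is disjoint from $J^{+}(p)$.

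Let $\pi:\TM\to M$ be the universal covering, with developing map $X$ and
holonomy $\rho$. We identify tangent vectors of $\TM$ with vectors of
$\R^{3,1}$ by means of $dX$. Put
\[
\TW=\pi^{-1}(W),\quad\Omega=\pi^{-1}(M\setminus J^{+}(p)),\quad
\CA=\pi^{-1}(\overline W\cap J^{+}(B)).
\]
Thus $\Omega$ is the open past set lying below the light front of $p$. For
$z\in\TM$, let $\psi_{z}(w)$ be the endpoint of the geodesic from $z$ which
develops onto the segment from $X(z)$ to $w$, whenever that geodesic exists.
The map $\psi_{z}$ has an open domain and is a local inverse of $X$.

The following two lemmas are proved in Appendix C. The first says that below
the front the future of a point of $\CA$ looks as it does in Minkowski
space.

\begin{lemma}\label{cone}
Let $y\in\CA\cap\Omega$.

{\rm i)} Every future timelike geodesic from $y$ can be continued until it
enters $\pi^{-1}I^{+}(p)$. If $y\in\TW$, so can every future null geodesic.

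{\rm ii)} $X$ maps $I^{+}(y)\cap\Omega$ bijectively onto an open set
$E_{y}\subset I^{+}(X(y))$, with inverse $\psi_{y}$. For
$z\in I^{+}(y)\cap\Omega$, the diamond $I^{+}(X(y))\cap J^{-}(X(z))$ lies in
$E_{y}$, and $\psi_{y}=\psi_{z}$ on it.

{\rm iii)} If $z$ is as in {\rm ii)}, $m\in\overline{I^{+}(y)}\cap\Omega$
and $X(m)\ll X(z)$, then $m=\psi_{z}(X(m))\ll z$. In particular $X$ is
injective on $\overline{I^{+}(y)}\cap\Omega$.

{\rm iv)} Let $w\gg X(y)$ and $q\notin J^{+}(p)$. If the open segment from
$X(y)$ to $w$ lies in $E_{y}$ and is mapped by $\pi\psi_{y}$ into
$J^{-}(q)$, then $w\in E_{y}$.
\end{lemma}

\begin{lemma}\label{bound}
Let $Q\subset M\setminus J^{+}(p)$ be compact. For $y\in\CA$, $y\leq z$ and
$\pi(z)\in Q$, regard $X(z)-X(y)$ as a tangent vector at $\pi(z)$. All these
vectors lie in one compact subset of $TM$.
\end{lemma}

\subsection{Generators do not return}

Consider a lifted generator starting from a point $y$ over $B$, with
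velocity $\xi$. It may be incomplete, but its development extends to the
half-line $L=\{X(y)+v\xi:v\geq0\}$. A {\em return point} of the generator is
a point of
\[
L\cap X\left(\overline{I^{+}(y)}\cap\TW\cap\Omega\right).
\]
For example, a light ray running into a deleted point of Minkowski space
reappears in this way on the other side. By Lemma \ref{cone} iii), the
points of the generator itself do not develop onto return points.

Let $z\in I^{+}(y)\cap\Omega$ and $w\in L\cap J^{-}(X(z))$. The segment from
$X(z)$ to $w$ lies, except for $w$, in the diamond of Lemma \ref{cone} ii).
That lemma therefore gives two criteria.

\medskip
(R1) If $\psi_{z}(w)$ exists and lies in $\TW$, then $w$ is a return point.
The converse holds when $w\ll X(z)$.

(R2) If $w\gg X(y')$ for some $y'\in\CA$ with $y'\ll z$, then $w$ is a
return point.
\medskip

\begin{lemma}\label{noreturn}
No generator starting over $B$ has a return point.
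\end{lemma}

\begin{proof}
Suppose that the generator from $y$ has one. Choose a later point $x$ on it,
still over $B$, and let $\eta$ be the generator from $x$. By Lemma
\ref{cone} iii) and (R1), $\eta$ has the same return point. Take $X(x)=0$,
and from now on let $L$ be the half-line of $\eta$. Let $R$ be the set of
$v$ for which $v\xi$ is a return point of $\eta$, and let $m(v)$ be the
corresponding point of $\overline{I^{+}(x)}\cap\TW\cap\Omega$.

The set $R$ is open by (R1). It is an interval: for $v<v'$ in $R$, apply
(R2) with $y'$ slightly earlier than $m(v)$ and $z$ slightly later than
$m(v')$. Now fix $v_{1}\in R$ and a point $z\in\Omega$ slightly later than
$m(v_{1})$. We proceed in three steps.

I) {\em The set $\Gamma_{z}=\{\gamma\in\pi_{1}(M):\gamma x\ll z\}$ is
finite.} Every future causal geodesic from $x$ other than $\eta$ enters
$I^{+}(y)\subset\TW$ at once. It therefore enters $\pi^{-1}I^{+}(p)$ at a
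finite parameter, and so do its neighbours. A timelike geodesic from $x$
with velocity $\xi'$ close to $\xi$ passes through $\psi_{z}(v_{1}\xi')$,
which is close to $m(v_{1})$. The null geodesic from $m(v_{1})$ with
velocity $\xi$ enters $\pi^{-1}I^{+}(p)$, so these geodesics also enter it
at a bounded parameter. The set of causal directions is compact, hence
$E_{x}$ is bounded.

Take $z'\in\Omega$ with $z\ll z'$. The points $X(\gamma^{-1}z')$, for
$\gamma\in\Gamma_{z}$, are distinct points of $E_{x}$. By the reverse
triangle inequality their Lorentzian distance from $0$ is bounded below. If
there were infinitely many, they would accumulate at some $w\gg0$. Each
$tw$ with $0<t<1$ lies in the past of one of them, so $w\in E_{x}$ by Lemma
\ref{cone} ii) and iv). But the local diffeomorphism $\pi\psi_{x}$ cannot
take the value $\pi(z')$ infinitely often near $w$.

II) {\em The point $s=v_{*}\xi$, where $v_{*}=\inf R>0$, is fixed by
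$\rho(\gamma)$ for some $\gamma\neq1$.} For $v\in R$, every point of $\eta$
precedes the points of $I^{+}(x)$ developing just above $v\xi$, by Lemma
\ref{cone} iii). Since $\leq$ is closed in $M$, we get
$\pi(\eta)\subset J^{-}(\pi m(v))$. Lemma \ref{naked} then gives
$\gamma x\ll m(v)$ for some $\gamma$. If $v\leq v_{1}$, this $\gamma$ lies
in $\Gamma_{z}$. By I), a single $\gamma$ serves for a sequence
$v_{j}\downarrow v_{*}$. Thus
\[
X(\gamma x)\ll v_{j}\xi,\qquad X(\gamma x)\leq s.
\]

As $R$ is open, $s$ is not a return point, and (R2) with $y'=\gamma y$ shows
that $s\notin I^{+}(X(\gamma y))$. Since
$X(\gamma y)\leq X(\gamma x)\leq s$, the point $s$ must lie on
$\rho(\gamma)L$, say $s=\rho(\gamma)(v'\xi)$. This half-line is not parallel
to $L$, because $X(\gamma x)\ll v_{j}\xi$. In particular $\gamma\neq1$.

The points of $\rho(\gamma)L$ just beyond $s$ consequently lie in
$I^{+}(0)\cap I^{-}(X(z))$. By (R2) they are return points of $\gamma\eta$.
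The point $s$ is not one, since (R1) would then make it a return point of
$\eta$. Hence $v'$ is the lower end of the interval $R$, that is,
$v'=v_{*}$.

III) {\em Contradiction.} For $w\gg s$ close to $s$, Lemma \ref{cone} ii)
applied to both $x$ and $\gamma x$ gives
\begin{equation}
\gamma\psi_{x}(w)=\psi_{\gamma x}(\rho(\gamma)w)
=\psi_{z}(\rho(\gamma)w)=\psi_{x}(\rho(\gamma)w).\label{equiv}
\end{equation}
For any $k\geq1$ we can iterate this with $w$ sufficiently close to $s$,
obtaining $\gamma^{k}x\ll\psi_{x}(\rho(\gamma)^{k}w)\ll z$. By I), $\gamma$
has finite order. Averaging a future timelike vector shows that
$\rho(\gamma)$ fixes a timelike ray from $s$ pointwise. By (\ref{equiv}) the
deck transformation $\gamma\neq1$ has a fixed point, which is impossible.
\end{proof}

It follows that light rays just above a generator travel very far before
meeting the front.

\begin{lemma}\label{long}
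Let a generator start from $y$ over $B$ with velocity $\xi$, and let $n$ be
a future timelike vector.

{\rm i)} For every $v>0$ we have $X(y)+v\xi+un\in E_{y}$ for all small
$u>0$.

{\rm ii)} There are points $k_{j}\in I^{+}(y)$ over $K_{1}$ with
$X(k_{j})\to\infty$.
\end{lemma}

\begin{proof}
Let $\eta_{u}$ be the null geodesic with velocity $\xi$ from
$\psi_{y}(X(y)+un)$. By Lemma \ref{cone} i) it first meets
$\pi^{-1}J^{+}(p_{1})$ at a finite parameter $v(u)$, and by (\ref{cap}) it
does so over $K_{1}$. Both assertions follow if $v(u)\to\infty$ as $u\to0$.

Suppose instead that $v(u_{j})\to v_{0}<\infty$ for a sequence
$u_{j}\downarrow0$. We have $v_{0}>0$ because $\pi(y)\notin J^{+}(p_{1})$.
By Lemma \ref{bound} the vectors $v(u)\xi$ are bounded at $K_{1}$. Hence
there is $c>0$, independent of $u$, such that $\eta_{u}$ stays in $\Omega$
up to the parameter $(1+c)v(u)$.

Put $v=(1+c/2)v_{0}$. For large $j$ the point $\eta_{u_{j}}(v)$ lies in
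$\Omega$ and over $J^{+}(p_{1})$. By Lemma \ref{cone} ii) these points lie
on the timelike geodesic $u\mapsto\psi_{y}(X(y)+v\xi+un)$. As $u$ decreases
to $0$, this geodesic stays over the compact set
$J^{+}(p_{1})\cap\{f\geq a\}\subset W$, so it has an endpoint in $\TW$. Then
$X(y)+v\xi$ is a return point, contrary to Lemma \ref{noreturn}.
\end{proof}

\subsection{An area count}

We now show that Lemma \ref{long} ii) cannot hold for all generators. The
argument combines area monotonicity along a horizon, as in Hawking's area
theorem \cite{he}, with the Borel--Cantelli lemma.

Fix one lift of $B$ and identify it with its development, taking $x_{1}$ as
the origin. Near the origin $H$ is the graph $t=h(\vec x)$ of a Lipschitz
function on a ball. We normalize the velocities of generators as
$\xi=(1,\vec\xi\,)$.

I) {\em The function $h$ is convex.} Let a generator start from
$\sigma=(h(\vec x_{0}),\vec x_{0})$, and let $v>0$. By Lemma \ref{long} i)
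there is $z\in I^{+}(\sigma)\cap\Omega$ with $\sigma+v\xi\ll X(z)$. Every
point $\sigma'$ of $H$ close to $\sigma$ also satisfies $\sigma'\ll z$. By
(R2) and Lemma \ref{noreturn}, $\sigma+v\xi$ is not in the Minkowski
chronological future of $\sigma'$. This means that near $\vec x_{0}$
\begin{equation}
h(\vec x)\geq h(\vec x_{0})+v-|\vec x_{0}+v\vec\xi-\vec x|,
\end{equation}
with equality at $\vec x_{0}$. The Hessian of the right side at $\vec x_{0}$
is at least $-1/v$, and $v$ is arbitrary. If $h$ exceeded a chord somewhere,
then $h$ minus the chord plus a small convex quadratic would have an
interior maximum on that segment. This is incompatible with such barriers,
so $h$ is convex.

The gradient $\vec\xi$ of the barrier is a subgradient of $h$. Equivalently,
$\ip{\sigma-\sigma'}{\xi}\geq0$ for all $\sigma'$ on the graph. For two
generators and $v,v'\geq0$ we conclude that
\begin{align}
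(\sigma+v\xi-\sigma'-v'\xi')^{2}
&=(\sigma-\sigma')^{2}+2v\ip{\sigma-\sigma'}{\xi}
+2v'\ip{\sigma'-\sigma}{\xi'}\nonumber\\
&\qquad-2vv'\ip{\xi}{\xi'}\ \geq\ (\sigma-\sigma')^{2}.\label{expand}
\end{align}

Let $C$ be the intersection of $H$ with a small closed ball about the origin
in the hyperplane $t=0$. The generator $\eta_{0}$ crosses this hyperplane at
the origin. So $h$ changes sign on all nearby lines parallel to its spatial
direction, and the projection of $C$ along that direction contains a disc.
The two-dimensional Hausdorff measure $|C|$ is therefore positive. The pairs
$(\sigma,\xi)$ describing generators from $C$ form a compact set, since $H$
is closed.

II) {\em Generators are determined by their apparent directions.} Fix
$z\in\Omega$ and an orthonormal frame at $z$. For $\gamma\in\pi_{1}(M)$ put
\[
C_{\gamma}=\{\sigma\in C:\gamma\sigma\ll z\}.
\]
Take a generator $(\sigma,\xi)$ with $\sigma\in C_{\gamma}$. The half-line
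$\rho(\gamma)L$ starts in $I^{-}(X(z))$ and crosses the past light cone of
$X(z)$ at a unique point
\begin{equation}
w=X(z)-\lambda(1,\nu),\qquad\nu\in S^{2}.
\end{equation}
Lemma \ref{bound} gives $0<\lambda\leq\Lambda$, with $\Lambda$ independent
of $\gamma$, $\sigma$ and $\xi$.

We claim that $\nu$ determines $(\gamma,\sigma,\xi)$. The null geodesic from
$z$ with velocity $-(1,\nu)$ stays in $\TW$ at parameters less than
$\lambda$, by Lemma \ref{cone} ii). It does not reach a point of $\TW$ at
$\lambda$, by (R1) and Lemma \ref{noreturn}. So $\nu$ determines $w$.
Suppose that the half-lines of $(\gamma,\sigma,\xi)$ and
$(\gamma',\sigma',\xi')$ both pass through $w$.

If they are not parallel, the points of the first just beyond $w$ lie in
$I^{+}(X(\gamma'\sigma'))$. Applying (R2) with a point of $\Omega$ slightly
later than $z$, we obtain a return point, which is excluded.

If they are parallel, we may assume that $X(\gamma'\sigma')$ lies on the
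first. Then $\gamma'\sigma'=\psi_{z}(X(\gamma'\sigma'))$ belongs to
$\overline{I^{+}(\gamma\sigma)}$. Causal convexity of $B$ gives
$\gamma=\gamma'$ and shows that $\sigma'-\sigma$ is causal or zero. Both
points have $t=0$, so $\sigma=\sigma'$, and then $\xi=\xi'$. This proves the
claim.

III) {\em The count.} Let $S_{\gamma}\subset S^{2}$ be the set of directions
$\nu$ obtained from $\gamma$. These sets are pairwise disjoint by II). They
are measurable, being continuous images of relatively open subsets of a
compact metric space. The map $\nu\mapsto\sigma$ takes $S_{\gamma}$ onto
$C_{\gamma}$, and (\ref{expand}) gives
\[
(\sigma-\sigma')^{2}\leq(w-w')^{2}=\lambda\lambda'|\nu-\nu'|^{2}
\leq\Lambda^{2}|\nu-\nu'|^{2}.
\]
The left side is the squared Euclidean distance in $t=0$, so this map is
$\Lambda$-Lipschitz. Hence
\begin{equation}
\sum_{\gamma}|C_{\gamma}|\leq4\pi\Lambda^{2}.
\end{equation}
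For almost every $\sigma\in C$, only finitely many $\gamma$ satisfy
$\gamma\sigma\ll z$.

As $|C|>0$, we can choose one $\sigma$ with this property for all $z$ in a
countable set whose projection is dense in $M\setminus J^{+}(p)$. Take the
points $k_{j}\gg\sigma$ of Lemma \ref{long} ii). We may assume that
$\pi(k_{j})\to k\in K_{1}$. Choose $z$ in the countable set with
$k\ll\pi(z)$. For large $j$ there is $\gamma_{j}$ with
$k_{j}\ll\gamma_{j}^{-1}z$, and so $\gamma_{j}\sigma\ll z$. Since
$X(k_{j})\to\infty$ in the future cone of $\sigma$, infinitely many of the
$\gamma_{j}$ are distinct. This contradiction proves (\ref{claim}), and with
it Theorem \ref{rigid}.

\section{Application to the topological solutions}

\subsection{The reduced phase space}

A point of the reduced BF phase space is a flat connection together with a
$D$-closed two-form $\Sigma$, modulo gauge transformations and the
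Kalb--Ramond transformations $\Sigma\to\Sigma+D\phi$ \cite{horo,ezawa}. A
tetrad gives $\Sigma^{i}[e]=iP^{(-)i}_{\alpha\beta}e^{\alpha}\wedge
e^{\beta}$. Every tetrad for $A$ of class $\tau$ has the form
(\ref{ansatz}), and
\begin{equation}
\Sigma^{i}[e]=\Sigma^{i}[\theta]+D\left(iP^{(-)i}_{\alpha\beta}
(2\chi^{\alpha}\theta^{\beta}+\chi^{\alpha}D\chi^{\beta})\right).
\end{equation}
The class of $\Sigma$ is thus the cup square $iP^{(-)}(\tau\cup\tau)$.
Theorem \ref{flex} gives the following.

\begin{corollary}
The points of the reduced BF phase space represented by causally continuous
spacetimes are exactly the points $(A,\,iP^{(-)}(\tau\cup\tau))$ with
$A\in\CN$ and $\tau\in H^{1}(\Ms;V)$. These are all the points represented
by real torsion-free tetrads, degenerate or not.
\end{corollary}

\subsection{General topology}

A globally hyperbolic flat spacetime embeds in its maximal development with
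the same holonomy. Barbot's theorem \cite[Theorem 1.2]{barbot} states that a
maximal one with compact Cauchy surfaces is, up to a finite covering, a
translation spacetime, a Misner spacetime, or a twisted product of a
standard spacetime with a flat torus. In dimension $3+1$ the holonomy of
that covering is accordingly of one of the following kinds:

\medskip
a) a lattice of translations of a spacelike hyperplane;

b) a lattice in the group $\R\times\R^{2}$ of boosts of a timelike plane and
translations of the orthogonal plane;

c) that of a flat circle bundle over a spacetime $\R\times T_{g}$, where
$T_{g}$ is a closed surface of genus $g\geq2$;

d) a representation whose Lorentz part is faithful, discrete and cocompact.
\medskip

In case c) the circle bundle becomes topologically trivial on a further
finite covering. By Theorem \ref{rigid} this list also covers all causally
simple spacetimes.

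\begin{corollary}
{\rm i)} Suppose that $\pi_{1}(\Ms)$ has no subgroup of finite index
isomorphic to ${\bf Z}^{3}$, to $\pi_{1}(T_{g})\times{\bf Z}$, or to a
cocompact lattice in $SO(3,1)$. Then no point of $\CN$ is carried by a
causally simple spacetime.

{\rm ii)} If $\Ms$ is hyperbolic, a point of $\CN$ is carried by a causally
simple spacetime if and only if its Lorentz holonomy is discrete and
faithful.
\end{corollary}

\begin{proof}
Part i) is immediate. In ii) the group contains no ${\bf Z}^{2}$, so d)
applies to a subgroup of finite index. The full Lorentz holonomy is then
discrete with finite kernel, and the kernel is trivial because the group is
torsion-free. Conversely, for a discrete faithful holonomy the quotient of
$I^{+}(0)$ is globally hyperbolic. By Mostow rigidity it is diffeomorphic to
$\R\times\Ms$ with the given marking.
\end{proof}

Part i) includes $S^{3}$, the lens spaces and $S^{1}\times S^{2}$.

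\subsection{The case $M\approx\R\times T^{3}$}

In the notation of \cite{ezawa}, the standard sector of $\CN$ consists of
the connections
\begin{equation}
A=[(u+ia)dx+(v+ib)dy+(w+ic)dz]J_{1},\label{torus}
\end{equation}
where $u,v,w$ are rotation angles and $a,b,c$ are rapidities. The other
sectors have non-trivial null rotations as their Lorentz holonomy.

\begin{corollary}
Every point of every sector is carried by a causally continuous spacetime.
It is carried by a causally simple one if and only if it is of the form
(\ref{torus}) with $u,v,w\in2\pi{\bf Z}$.
\end{corollary}

\begin{proof}
The first statement is Theorem \ref{flex}. For a causally simple spacetime,
a subgroup of finite index in ${\bf Z}^{3}$ is of kind a) or b), and every
holonomy element commutes with it. In case a) the Lorentz part of that
element fixes a spacelike hyperplane pointwise, so it is trivial. In case b)
it commutes with a non-trivial boost, so it is a boost of the same plane
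combined with a rotation of the orthogonal plane. The rotation fixes the
translation vectors, which span that plane, and is therefore trivial. Hence
$u,v,w\in2\pi{\bf Z}$. Conversely, these connections are carried by the
globally hyperbolic Misner and translation spacetimes, which are cases III
and IV of \cite{ezawa}.
\end{proof}

\section{Summary and discussion}

We have determined which flat $SL(2,{\bf C})$ connections are carried by
spacetimes $\R\times\Ms$ at each level of the causal hierarchy. Up to and
including causal continuity, all of them are, with arbitrary translational
holonomy. From causal simplicity on, only those of globally hyperbolic
spacetimes remain. Neither theorem can be moved by one step, since the
examples of \S 5 that satisfy the first are excluded by the second.

For the topological solutions this has two consequences. The degeneracies
and causality violations found on $\R\times T^{3}$ in \cite{ezawa} are not
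forced by the connection, so non-degeneracy and strong causality exclude no
state. The subspace singled out there nevertheless has an invariant meaning:
it is exactly the set of connections compatible with a closed causal
relation.

The spacetimes of Theorem \ref{flex} are geodesically incomplete and their
time slices are not compact. We do not claim that they should be regarded as
physical. If one excludes them by demanding causal simplicity, Theorem
\ref{rigid} shows that a compact Cauchy surface comes with that demand. Our
arguments use flatness throughout, and we have not treated a non-zero
cosmological constant.

\appendix

\section{Convex integration over the two-skeleton}

We use the basic step of Gromov's convex integration
\cite{gromov,spring,em}, in the following form. For related corrugations of
spacelike surfaces, see \cite{bouk}.

\medskip\noindent
{\em Let $Q$ be a compact cell with coordinates $y^{1},\dots,y^{d}$, let
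$Z_{0}\subset Q$ be closed, and let ${\cal R}\subset(\R^{4})^{d}$ be open.
Fix $j$, and assume that for any values of the $v_{i}$, $i\neq j$, the set
of $v_{j}$ with $(v_{1},\dots,v_{d})\in{\cal R}$ is either empty or
connected with convex hull $\R^{4}$. Let $X:Q\to\R^{4}$ and
$v:Q\to{\cal R}$ be smooth, with $v_{j}=\partial_{j}X$ near $Z_{0}$. Then
there is a smooth $X'$, equal to $X$ near $Z_{0}$, such that
\[
v'_{j}=\partial_{j}X',\qquad v'_{i}=v_{i}+\partial_{i}(X'-X)\quad(i\neq j)
\]
takes values in ${\cal R}$. Moreover $v'$ is homotopic to $v$ in ${\cal R}$
relative to a neighbourhood of $Z_{0}$.}
\medskip

The map $X'$ has the form
$X+N^{-1}\int_{0}^{Ny^{j}}(\ell_{y}(s)-\partial_{j}X(y))\,ds$, where the
$\ell_{y}$ are loops of admissible vectors with mean $\partial_{j}X(y)$ and
$N$ is large. The feature we need is that any equality
$v_{i}=\partial_{i}X$ which already holds is preserved. This is what keeps
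the time derivative timelike.

We complete the proof of Lemma \ref{tetrad} by induction over simplices.
Suppose that i) and ii) hold, and that $\Phi=e_{s}$ near
$Z'=Z\cup(P'\times[0,T])$ for a subcomplex $P'\subset P$. Let $\delta$ be a
simplex of dimension $k\leq2$ with boundary in $P'$. Near $\delta$ choose
coordinates $(y,z)\in\R^{k}\times\R^{3-k}$ with $\delta\subset\{z=0\}$, and
a parallel frame. In this frame $e=dX$, and changing $X$ amounts to changing
$\chi$ by the same amount.

On $Q=\delta\times[0,T]$, let ${\cal R}$ require that $v_{t}$ be future
timelike and that $v_{1},\dots,v_{k}$ be a basis of a spacelike $k$-plane.
Fix $j\leq k$. The remaining spatial vectors span a spacelike subspace $S$
of dimension at most one, and $v_{j}$ is admissible exactly when its
projection to $S^{\perp}$ is spacelike. Now $S^{\perp}$ is Lorentzian of
dimension at least three. Its spacelike vectors form a connected set whose
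convex hull is all of $S^{\perp}$, so the hypothesis above is satisfied.

Start from $v_{j}=\Phi(\partial_{y^{j}})$ and $v_{t}=\partial_{t}X$, take
$Z_{0}=Z'\cap Q$, and apply the basic step for $j=1,\dots,k$. We obtain
$X_{1}(y,t)$, equal to $X$ near $Z_{0}$, with $\partial_{t}X_{1}$ future
timelike. Its $y$-derivatives span a spacelike $k$-plane and are homotopic
to the $\Phi(\partial_{y^{j}})$ relative to a neighbourhood of $Z_{0}$.
Restricting spacelike triples to their first $k$ vectors is a fibre bundle.
The homotopy therefore lifts to one from $\Phi$ to a field $\Phi_{1}$ on $Q$
with $\Phi_{1}(\partial_{y^{j}})=\partial_{y^{j}}X_{1}$, stationary near
$Z_{0}$. For $k=0$ we simply take $X_{1}=X$ and $\Phi_{1}=\Phi$.

Let $\beta(z)\in[0,1]$ be a cut-off function equal to $1$ near $z=0$, and
set
\begin{align*}
X_{2}=X+\beta(z)\Big[&X_{1}(y,t)-X(y,0,t)\\
&+\sum_{b}z^{b}\left(\Phi_{1}(\partial_{z^{b}})
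-\partial_{z^{b}}X\right)(y,0,t)\Big].
\end{align*}
The bracket vanishes for $(y,t)$ near $Z_{0}$, in particular near
$\partial\delta\times[0,T]$, so it extends by zero. If the support of
$\beta$ is small, $X_{2}=X$ near $Z'$. Also
\[
\partial_{t}X_{2}=(1-\beta)\,\partial_{t}X(y,0,t)
+\beta\,\partial_{t}X_{1}(y,t)+O(|z|)
\]
uniformly in $\beta$, and this is future timelike for small support.

On $Q$ the spatial differential of $X_{2}$ is $\Phi_{1}$, so it is spacelike
near $Q$. Extending the homotopy to a neighbourhood of $Q$ and cutting it
off gives a new $\Phi$, equal to the new $e_{s}$ near $Z'\cup Q$. This
completes the induction.

\section{Causal continuity of the spacetime (\ref{domain})}

The interior of a globally hyperbolic spacetime with smooth timelike
boundary is causally continuous \cite{ake}. Our boundary has edges and tips,
so we argue directly. Chronological futures below are taken in $U$.

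It suffices to show that, if $p_{j}\leq q_{j}$ in $U$ with $p_{j}\to p\in U$
and $q_{j}\to q\in U$, then $q\in\overline{I^{+}(p)}$. The construction of
$U$ is symmetric under time reversal, so the same argument gives
$p\in\overline{I^{-}(q)}$, and (\ref{refl}) follows.

Causal curves parametrized by $t$ are uniformly Lipschitz on $\overline U$.
The curves from $p_{j}$ to $q_{j}$ therefore have a causal limit $c(t)$ in
$\overline U$ from $p$ to $q$, with $0<t<T$ along it. Let ${\cal P}$ be the
closure of $I^{+}(p)$ in $\overline U$. The set of $t$ with
$c(t)\in{\cal P}$ is closed and contains the initial time. We need only show
that $b=c(t_{0})\in{\cal P}$ implies $c(t)\in{\cal P}$ for $t$ slightly
greater than $t_{0}$. Choose $b_{j}\in I^{+}(p)$ with $b_{j}\to b$. There
are two cases.

I) {\em The point $b$ is not a tip $(\vec x,t)=(0,t_{i}+1)$ at which a hole
reopens.} Near $b$ there is then a smooth future timelike vector field $Y$
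whose flow $\Theta_{\delta}$ maps $\overline U$ into $U$ for small
$\delta>0$. At an interior point, or at a closing tip, take
$Y=\partial_{t}$. At any other boundary point take
\[
Y=\partial_{t}+\kappa\,\vec x\cdot\partial_{\vec x}.
\]
Where $r_{i}$ is locally constant, any small $\kappa>0$ will do. In the
Minkowski region take $\kappa=1/(2\mu_{i}(b))$. The spatial speed at $b$ is
then at most $1/2$, and $\mu_{i}$ grows at the rate $1/2$, whereas $r_{i}$
changes at a rate of at most $1/4$.

We use the usual exponential push-up (compare \cite{cg}):
\[
c_{\varepsilon}(t)=\Theta_{\delta(t)}(c(t)),\qquad
\delta(t)=\varepsilon\exp(N(t-t_{0})).
\]
Its velocity is $d\Theta_{\delta}\dot c+N\delta Y$. There are constants
$C_{1},C_{2}>0$ such that, for small $\delta$,
\[
g(d\Theta_{\delta}\dot c,d\Theta_{\delta}\dot c)\leq C_{1}\delta,\qquad
g(d\Theta_{\delta}\dot c,Y)\leq-C_{2}.
\]
If $N>C_{1}/(2C_{2})$ and $\varepsilon$ is small, $c_{\varepsilon}$ is a
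causal curve in $U$ on a fixed short interval. It starts at
$\Theta_{\varepsilon}(b)=\lim\Theta_{\varepsilon}(b_{j})\in{\cal P}$, so it
lies in ${\cal P}$. Letting $\varepsilon\to0$ gives $c(t)\in{\cal P}$.

II) {\em The point $b$ is a reopening tip.} Take it as the origin. Near $b$,
the spacetime is Minkowski space minus the cone
${\cal K}=\{\mu_{i}(\vec x)\leq t/4\}$, which is contained in
$\{|\vec x|\leq t/4\}$. After passing to a subsequence, all $b_{j}$ lie in
one half-space $l(\vec x)>t/4$, where $l$ is one of the four linear
functions defining $\mu_{i}$. This half-space contains a future timelike
vector $w$, for instance $(1,\vec x/2)$ with $\vec x$ on the corresponding
face of $\Delta_{i}$. We have $b_{j}+\varepsilon w\in I^{+}(p)$ for small
$\varepsilon>0$. Hence $\varepsilon w\in{\cal P}$, and
$2\varepsilon w\in I^{+}(p)$.

Let $O$ be the open future cone of the origin minus ${\cal K}$. It is
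connected. Let $O'$ be the set of $y\in O$ such that
$\varepsilon y\in I^{+}(p)$ for all small $\varepsilon>0$. It contains $w$.
If $y$ and $y'$ are both sufficiently close to a given point of $O$, the
segment from $y/2$ to $y'$ is timelike and lies in $O$. Rescaling this
segment shows that $y\in O'$ implies $y'\in O'$. So $O'$ is open and closed
in $O$, and $O'=O$. Near the origin ${\cal P}$ therefore contains
$\overline O$, which contains $c(t)$ for $t\geq t_{0}$ close to $t_{0}$.

\section{Proofs of Lemmas \ref{cone} and \ref{bound}}

\subsection{Proof of Lemma \ref{cone}}

If $y\in\CA\cap\TW$, the closed set $J^{+}(\pi y)\setminus I^{+}(p)$ is
compact. Indeed $f$ is bounded below on it by (\ref{cap}), and above by the
definition of $W$. An inextendible causal geodesic must leave it. A timelike
geodesic from any $y\in\CA$ enters $\CA\cap\TW$ at once. This proves i).

Take $X(y)=0$. For the moment define $E_{y}$ as the open set of $w\gg0$ for
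which the geodesic from $y$ to $\psi_{y}(w)$ exists and lies in $\Omega$.
Statement iv) holds for this set. Otherwise, by i), the geodesic would first
leave $\Omega$ at the parameter $1$. The exit point would project to the
closed set $J^{-}(q)$ and to $J^{+}(p)$, giving $q\in J^{+}(p)$.

Now let $w\in E_{y}$ and $0\ll w'\leq w$. The segment $[sw',sw]$ lies in
$E_{y}$ for small $s>0$. As long as it does, and $s\leq1$, its image is a
causal curve ending at $\psi_{y}(sw)\leq\psi_{y}(w)$. By iv), if the
segments lie in $E_{y}$ for all $s<s_{0}\leq1$, so does the one for $s_{0}$.
Since $E_{y}$ is open, we reach $s=1$. Thus
\begin{equation}
w'\in E_{y},\qquad\psi_{y}(w')\leq\psi_{y}(w).\label{past}
\end{equation}

Let $c$ be a timelike curve from $y$ to $z\in\Omega$. It lies in $\Omega$.
We claim that $X(c(s))\in E_{y}$ and $\psi_{y}(X(c(s)))=c(s)$ for all $s>0$.
This holds for small $s$ and is an open condition. If it holds for
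$s<s_{0}$, then for $0<t<1$ the point $tX(c(s_{0}))$ precedes $X(c(s))$ for
some $s<s_{0}$. By (\ref{past}), iv) and continuity, it holds at $s_{0}$.

So $\psi_{y}$ is a bijection from $E_{y}$ onto $I^{+}(y)\cap\Omega$. The
diamond below $X(z)$ lies in $E_{y}$ by (\ref{past}). It is convex, and
$\psi_{y}$ takes its segments to geodesics, so $\psi_{y}=\psi_{z}$ on it.
This proves ii).

For iii), choose $m'\gg m$ in $\Omega$ and in a small convex chart about
$m$. Then $m'\in I^{+}(y)$. By ii), $\psi_{y}=\psi_{m'}$ at points of
$I^{+}(0)$ near $X(m)$, so $\psi_{y}(w)\to m$ as $w\to X(m)$ within that
cone. Approaching along the segment from $X(z)$ gives $m=\psi_{z}(X(m))$.
Taking $z=m'$ yields the injectivity.

\subsection{Proof of Lemma \ref{bound}}

Every point of $K$ is reached from $p$ by a null geodesic, since $J^{+}(p)$
is closed. The set of future null vectors $b\in T_{p}M$ with
$\exp_{p}b\in K$ is compact. Otherwise a sequence of these geodesics would
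converge to a future inextendible ray from $p$, contained in $J^{-}(k)$ for
some $k\in K$. Lemma \ref{naked} would give $p\ll k$, which is false. For
$k\in K$, let ${\cal B}_{k}$ be the set of final velocities of null
geodesics $[0,1]\to M$ from $p$ to $k$. Their union is thus a compact set of
non-zero vectors.

We first bound the proper time. Let $y\in\CA\cap\TW\cap\Omega$ and take
$X(y)=0$. Let $\widehat E$ be the set of future causal or zero vectors $w$
for which $\psi_{y}(w)$ exists and does not lie over $I^{+}(p)$. By Lemma
\ref{cone} i), $\widehat E$ is compact. Let $w\in\widehat E$ maximize
$\ell^{2}=-w^{2}$. Then $w$ is timelike, $tw\in E_{y}$ for $0<t<1$, and
$k=\pi\psi_{y}(w)$ belongs to $K$ with $f(k)>a$. We regard $w$ as a vector
at $k$ and establish two facts.

I) {\em Every $\beta\in{\cal B}_{k}$ satisfies}
\begin{equation}
\ell^{2}\leq-2\ip{w}{\beta}.\label{ineq}
\end{equation}
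Otherwise $w-s\beta$ is future timelike for $0\leq s\leq1$. By (\ref{past}),
$t(w-s\beta)\in E_{y}$ for $0<t<1$, so $w-s\beta\in\widehat E$. The image of
this segment projects to the geodesic from $k$ back to $p$. Hence
$p\in J^{+}(B)\setminus I^{+}(p)$, which contradicts (\ref{cap}) and
$f(p)<a$.

II) {\em The vector $w$ lies in the convex cone generated by
${\cal B}_{k}$.} This cone is closed and pointed. If it does not contain
$w$, there is a vector $d$ with $\ip{d}{w}<0$ and $\ip{d}{\beta}>0$ for all
$\beta\in{\cal B}_{k}$. Passing from $w$ to $w+sd$ with small $s>0$
increases $\ell^{2}$. In a flat chart at $k$ we must therefore have
$k+s_{j}d\in I^{+}(p)$ for a sequence $s_{j}\downarrow0$.

Fix a future timelike vector $n$ at $k$. For a large constant $c$, the point
$k+s_{j}d-cs_{j}n$ lies in $I^{-}(k)$ and hence outside $J^{+}(p)$. So there
is $t_{j}\in[0,cs_{j}]$ with $k+s_{j}d-t_{j}n\in K$. A subsequence of the
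null geodesics from $p$ to these points converges to one with final velocity
$\beta\in{\cal B}_{k}$. In a flat spacetime $\exp_{p}$ is a local isometry,
so for large $j$
\[
0=(\beta+s_{j}d-t_{j}n)^{2}
=2s_{j}\ip{\beta}{d}-2t_{j}\ip{\beta}{n}+O(s_{j}^{2})>0.
\]
This contradiction proves II).

Write $w=\sum a_{i}\beta_{i}$ with $a_{i}\geq0$ and
$\beta_{i}\in{\cal B}_{k}$. By (\ref{ineq}),
\[
\ell^{2}=-\sum a_{i}\ip{w}{\beta_{i}}\geq\tfrac12\ell^{2}\sum a_{i}.
\]
Thus $\sum a_{i}\leq2$, and $\ell$ is bounded by a constant $\ell_{0}$
independent of $y$. If $y\in\CA$ lies over $H$, we move it slightly along
the geodesic in question and pass to the limit. We obtain
\begin{equation}
-(X(z)-X(y))^{2}\leq\ell_{0}^{2}\qquad
\text{for all }y\in\CA,\ z\in I^{+}(y)\cap\Omega.\label{length}
\end{equation}

Finally, choose a continuous future timelike vector field $n$ on $Q$ so
small that $\exp n$ is defined and avoids $J^{+}(p)$. Let $y\leq z$ be as in
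the lemma and put $w=X(z)-X(y)$. Applying (\ref{length}) to $\exp_{z}n$
gives
\[
-2\ip{w}{n}\leq-(w+n)^{2}\leq\ell_{0}^{2}.
\]
This confines the future causal vector $w$ to a compact set.

\end{document}
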